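\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\bS}{\mathbb S}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}
\newcommand{\Qbar}{\ov{\QQ}}
\newcommand{\adeg}{\widehat{\deg}}
\newcommand{\eps}{\varepsilon}
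\DeclareMathOperator{\mm}{m}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cdiv}{div}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}

\title[Ronkin currents and limit heights]{Ronkin currents and limit heights of arbitrary intersections in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the asymptotic height of an intersection of translates of arbitrary subvarieties of a torus. To each subvariety and each place we attach a closed positive current, and we express the height by local integrals of products of these currents. The translations need not be small: it is enough that they stay near a group of finite rank.

For hypersurfaces and small points we obtain Gualdi's mixed integral formula with a correction term, which is absent from the earlier statements and can be non-zero. In higher codimension we show that the limit is not determined by the toric heights of the subvarieties.
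\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

General translates of subvarieties $V_1,\dots,V_m$ of the torus $\TT=\Gm^n$ intersect properly, and the degree of the intersection can be read off from the tropicalisations of the $V_i$. For hypersurfaces this is Bernstein's mixed volume formula. Over a number field one would like to know the height as well, but the arithmetic B\'ezout theorem of \cite{BGS} is only an inequality. For hypersurfaces $V_i=\cdiv(f_i)$, Gualdi \cite[Conjecture 6.4.4]{GuaT} proposed an equality in the limit. As stated by Destic, Hultberg and Szachniewicz \cite[Theorem 1.1]{DHS}, it reads
\begin{multline}\label{eq:gualdi}
\lim_{\ell\to\infty}\adeg(\ov D_0,\dots,\ov D_{n-m}\mid \zeta_{\ell,1}V_1\cap\dots\cap\zeta_{\ell,m}V_m)\\
=\sum_v n_v\MI(\theta_{0,v},\dots,\theta_{n-m,v},\rho_{f_1,v}^\vee,\dots,\rho_{f_m,v}^\vee).
\end{multline}
Here $(\zeta_\ell)$ is a generic sequence of small points of $\TT^m$, and the $\ov D_j$ are semipositive toric adelic divisors on a proper toric variety $T\supset\TT$. The right hand side is a sum of mixed integrals of their roof functions and of the duals of the Ronkin functions of the $f_i$.

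We remove the two main hypotheses of this statement, namely that the $V_i$ are hypersurfaces and that the translations are small. The Ronkin function is replaced by the \emph{Ronkin current} $\cR_v(V)$, a closed positive current on $\TT(\CC)$. At an archimedean place it is the average of the rotations of $V$. At a finite place it encodes the $v$-adic tropicalisation of $V$.

Let $k=n-\sum_i\codim V_i\ge0$, and let $\ov D_0,\dots,\ov D_k$ be given by concave functions $\psi_{j,v}$ on $\RR^n$. Choose $w=(w_1,\dots,w_m)\in\RR^{nm}$ with $\QQ$-linearly independent coordinates and write $\pi_i(x,\lambda)=\lambda^{-w_i}x$. Put
\begin{multline}\label{eq:Lambda}
\Lambda(V_1,\dots,V_m)=\adeg(\ov D_0,\dots,\ov D_k\mid Z_w)\\
+\sum_v n_v\int_{\TT(\CC)\times\{0<|\lambda|<1\}}\log\frac1{|\lambda|}\ \bigwedge_{j=0}^k dd^c(-\psi_{j,v})\wedge\bigwedge_{i=1}^m\pi_i^*\cR_v(V_i).
\end{multline}
The products are defined by smoothing, and $Z_w$ is the limit in $T$ of $\bigcap_i\lambda^{w_i}V_i$ as $\lambda\to0$. This cycle is a sum of orbit closures. Its height is therefore a sum of mixed integrals over faces \cite{BPS}, and it is zero for canonical metrics. Precise definitions are given in Section~\ref{sec:product}.

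We say that a sequence $(t_\ell)$ of algebraic points of a torus is \emph{near a group of finite rank} if there are a subgroup $\Gamma$ with $\dim\Gamma\otimes\QQ<\infty$ and points $\gamma_\ell\in\Gamma$ such that $h(t_\ell/\gamma_\ell)=o(1+h(t_\ell))$. Small sequences are the case $\Gamma=1$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $V_1,\dots,V_m\subset\TT$ be irreducible subvarieties over $\Qbar$, of any dimensions, whose general translates meet. Let $(t_\ell)$ be a sequence in $\TT^m(\Qbar)$ which is near a group of finite rank and is generic modulo the diagonal. Then
\[
\adeg(\ov D_0,\dots,\ov D_k\mid t_{\ell,1}V_1\cap\dots\cap t_{\ell,m}V_m)
=\Lambda(t_{\ell,1}V_1,\dots,t_{\ell,m}V_m)+o(1+h(t_\ell)).
\]
If the sequence is small, the left hand side converges to $\Lambda(V_1,\dots,V_m)$.
\end{theorem}

The main term depends on $t_\ell$ only through its absolute values, which shift the currents. The hypothesis of finite rank cannot be dropped, and the error cannot be improved to $O(1)$; see Example~\ref{ex:gcd}.

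The hypothesis that general translates meet is needed too, and in fact \eqref{eq:gualdi} is false for some Laurent polynomials. Take $T=\PP^1\times\PP^1$, $f_1=x-2$ and $f_2=x-1$, and let $\ov D_0$ define the Weil height of $y$. The intersections are eventually empty. On the other hand, $\theta_{0,v}=0$ on $\{0\}\times[0,1]$, while $\rho^\vee_{f_1,v}(a,0)=(1-a)\log|2|_v$ and $\rho^\vee_{f_2,v}=0$ on $[0,1]\times\{0\}$. The mixed integral is $\max(0,\log|2|_v)$, so the right hand side of \eqref{eq:gualdi} is $\log2$.

We determine the discrepancy in general. For irreducible $V_i$, let $H\subset\TT^m$ be the closure of the set of $t$ with $\bigcap t_iV_i\neq\emptyset$. If $H$ is a hypersurface, the intersection $Y$ at a general point of $H$ has dimension $k+1$. We then put
\[
E(V_1,\dots,V_m)=\deg_{D_0,\dots,D_k}(Y)\,\mm(H),
\]
where $\mm(H)$ is the adelic Mahler measure of an equation of $H$. In all other cases we put $E=0$, and we extend $E$ multilinearly to cycles.

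\begin{theorem}[Theorem~\ref{thm:hyp}]\label{thm:B}
For arbitrary non-zero Laurent polynomials $f_1,\dots,f_m$ with $m\le n$, the limit in \eqref{eq:gualdi} equals the right hand side minus $E(\cdiv f_1,\dots,\cdiv f_m)$.
\end{theorem}

One would like a formula by mixed integrals in every codimension. This would mean attaching to each subvariety a linear combination of products of toric adelic divisors, in such a way that limit heights are intersection numbers of these classes. The following result shows that this is impossible.

\begin{theorem}[Theorem~\ref{thm:conj}]\label{thm:C}
There are surfaces $V,V',W\subset\Gm^4$ such that $V$ and $V'$ have the same height for all semipositive toric adelic divisors, whereas the limit heights of $V\cap\zeta_\ell W$ and $V'\cap\zeta_\ell W$ for a canonical metric are respectively
\[
\frac{3\sqrt3}{2\pi}L(\chi_{-3},2)\qquad\text{and}\qquad\frac{3\sqrt3}{4\pi}L(\chi_{-3},2).
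\]
\end{theorem}

Gualdi \cite{GuaH} computed the height of one hypersurface. Gualdi and Sombra treated two lines in the plane \cite{GS1} and then torsion translates of two hypersurfaces \cite{GS2}. The example above also applies to Conjecture~A and Theorem~B of \cite{GS2} as they are stated. In \cite[Section 4]{DHS} the limit is identified with an intersection number on the whole incidence variety, and $E$ is the contribution of the components which do not dominate $\TT^m$. For small points, the existence of the limit in Theorem~\ref{thm:A} follows from the continuity theorem \cite[Theorem 1.2]{DHS}. What is new in that case is its evaluation from local data of the separate subvarieties.

Our proofs use neither that theorem nor \eqref{eq:gualdi}, but they borrow several ideas. Heights are computed by resultants as in \cite{Phi,BGS,DHS}, with the averaging argument of \cite{GuaH,DHS}. The currents appear in work of Rashkovskii \cite{Ras} in the archimedean case, and of Babaee and Huh \cite{Bab,BH} in the tropical case. Displacement by a generic vector comes from Fulton and Sturmfels \cite{FS}. Neighbourhoods of groups of finite rank were considered by Poonen \cite{Poo}. We apply the Subspace Theorem to the ideal of two coprime polynomials, following the work on greatest common divisors of Corvaja and Zannier \cite{CZ} and of Levin \cite{Lev}.

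Section~\ref{sec:prelim} recalls Mahler measures and toric divisors and introduces Ronkin currents. In Section~\ref{sec:product} we define $\Lambda$ and identify it with the Mahler measure of a resultant. Section~\ref{sec:spec} describes how Mahler measures behave under specialisation. The three theorems are deduced in Section~\ref{sec:limit}. Appendix~\ref{app} evaluates the two Mahler measures needed for Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heights and Mahler measures}

Varieties are defined over $\Qbar$. Sums over $v$ run through the places of any number field $K$ over which the data are defined, with weights $n_v=[K_v:\QQ_v]/[K:\QQ]$. We write $M$ and $N$ for the character and cocharacter lattices of $\TT$. We put $\val_v=-\log|\cdot|_v$ coordinatewise and $h(t)=\frac12\sum_vn_v\|\val_vt\|_1$. A sequence is \emph{generic} if every proper closed subset contains only finitely many of its terms, and \emph{small} if its height tends to zero.

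For a non-zero Laurent polynomial $f=\sum c_a\chi^a$, the Ronkin function $\rho_{f,v}(u)$ is the mean of $-\log|f|_v$ over $\val_v^{-1}(u)$. At a finite place this means $\min_a(\langle a,u\rangle-\log|c_a|_v)$. It is concave, with slopes in the Newton polytope of $f$. We put
\[
\mm_v(f)=-\rho_{f,v}(0),\qquad \mm(f)=\sum_vn_v\mm_v(f),\qquad (t^*f)(x)=f(tx).
\]
Then $\mm_v(t^*f)=-\rho_{f,v}(\val_vt)$, and so
\begin{equation}\label{eq:mlip}
|\mm(t^*f)-\mm(f)|\le C_f\,h(t).
\end{equation}
The number $\mm(f)$ depends only on the divisor of $f$ in the torus. It is non-negative, and it vanishes exactly when that divisor is a union of torsion cosets \cite{Boy81}. For exponents in a fixed finite set, $\exp\mm_v(f)$ is continuous in the coefficients \cite{Boy98}. At archimedean places we have Mahler's inequalities
\begin{equation}\label{eq:mahler}
\mm_v(f)\le\log\sum_a|c_a|_v\le \mm_v(f)+d(f)\log2,
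\end{equation}
where $d(f)$ is the sum of the partial degrees of a polynomial obtained from $f$ by multiplying with a monomial.

\subsection{Toric divisors}

By \cite[Chapter 4]{BPS}, a semipositive toric adelic divisor $\ov D$ on $T$ is given by a lattice polytope $\Delta$ and concave functions $\psi_v$ on $N_\RR$. Each $\psi_v$ is at bounded distance from $\min_{a\in\Delta}\langle a,\cdot\rangle$, and almost all are equal to it. A Laurent polynomial $g$ with exponents in $\Delta$ is a section of $\cO(D)$, with $\log\|g\|_v=\log|g|_v+\psi_v\circ\val_v$. The roof function $\theta_v(a)=\psi_v^\vee(a)=\inf_u(\langle a,u\rangle-\psi_v(u))$ is continuous and concave on $\Delta$. By \cite[Theorem 5.2.5]{BPS},
\begin{equation}\label{eq:BPS}
\adeg(\ov D_0,\dots,\ov D_n\mid T)=\sum_vn_v\MI(\theta_{0,v},\dots,\theta_{n,v}).
\end{equation}
The height of a cycle of $\TT$ is that of its closure in $T$. By the projection formula we may refine the fan, and we assume that $T$ is projective. The \emph{distance} between two metrics on $D$ is $\sum_vn_v\sup|\psi_v-\psi'_v|$. On effective cycles of bounded degree, the height is uniformly Lipschitz in the semipositive metrics for this distance.

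\begin{definition}
Let $\varphi:\TT\to\UU$ be a homomorphism of tori and $p$ a non-zero Laurent polynomial on $\UU$. The \emph{Ronkin divisor} of $(p,\varphi)$ is given by the functions $\psi_v=\rho_{p,v}\circ\varphi$. Its polytope is the image in $M_\RR$ of the Newton polytope of $p$.
\end{definition}

\begin{lemma}\label{lem:approx}
If $\theta:=\sum_vn_v\theta_v\ge0$ on $\Delta$, then $\ov D$ is a limit of divisors $\frac1l\ov D'$, where $\ov D'$ is a Ronkin divisor with polytope $l\Delta$.
\end{lemma}

\begin{proof}
Choose a finite set $S$ of at least two places, containing the archimedean ones, outside which $\theta_v=0$. Legendre duality preserves uniform distances. Hence there is a finite set $A$ of rational points of $\Delta$, containing the vertices, such that $\min_{a\in A}(\langle a,\cdot\rangle-\theta_v(a))$ is as close to $\psi_v$ as we like for all $v\in S$.

For $b=(a,v_0)\in A\times S$, put $r_{b,v}=\theta_v(a)$ if $v\ne v_0$, and $r_{b,v_0}=\theta_{v_0}(a)-\theta(a)/n_{v_0}$. Then $\sum_vn_vr_{b,v}=0$ and $\max_{v_0}r_{(a,v_0),v}=\theta_v(a)$. Let $l$ be such that $lA\subset M$. By Dirichlet's theorem there are $S$-units $\alpha_b$ with $\log|\alpha_b|_v=lr_{b,v}+O(1)$, uniformly in $l$. Take $p=\sum_b\alpha_bz_b$ and $\varphi=(\chi^{la})_b$. For $v\in S$ we get
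\[
\tfrac1l\rho_{p,v}(\varphi(u))=\min_{a\in A}(\langle a,u\rangle-\theta_v(a))+O(1/l)
\]
uniformly in $u$. For $v\notin S$ the left hand side equals $\psi_v(u)$.
\end{proof}

\subsection{Ronkin currents}

Let $\bS\subset\TT(\CC)$ be the compact torus. We call a form or current \emph{invariant} if it is $\bS$-invariant. Functions on $N_\RR$ are viewed as invariant functions through $\val$, and $dd^c=\frac i\pi\partial\ov\partial$. An invariant form of top degree pushes forward to a measure $A(u)\,du$ on $N_\RR$, and we call $A$ its \emph{density}.

Fix a smooth even probability density with compact support on $\RR$. For an invariant current $S$, let $S^\eps$ be its convolution, in each coordinate of $u$, with this density rescaled by $\eps$. This is a smooth invariant form. A real affine map $\iota:\RR^p\to N_\RR$ complexifies to a multivalued holomorphic map $(\CC^\times)^p\to\TT(\CC)$ whose branches differ by elements of $\bS$. So $\iota^*S^\eps$ is well defined.

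\begin{definition}
Let $V\subset\TT$ be an effective cycle of dimension $d$. If $v$ is archimedean, fix an embedding $K\to\CC$ inducing it and put
\[
\cR_v(V)=\int_{\bS}[\sigma V(\CC)]\,d\sigma .
\]
If $v$ is finite, let $\tau$ run through the open $d$-cells of the $v$-adic tropicalisation of $V$. Let $m_\tau$ be the weight of $\tau$ and $N_\tau\subset N$ the lattice parallel to it. Put
\[
\cR_v(V)=\sum_\tau m_\tau\int_{\bS}[\sigma\exp(-\tau-iN_{\tau,\RR})]\,d\sigma .
\]
\end{definition}

These currents are invariant, strongly positive and closed. At finite places closedness is the balancing condition \cite{Bab,BH}. They are compatible with Cartesian products, and translating $V$ by $t$ shifts $\cR_v(V)$ by $\val_vt$. Moreover,
\begin{equation}\label{eq:PL}
\cR_v(\cdiv f)=dd^c(-\rho_{f,v}),
\end{equation}
by the Poincar\'e--Lelong formula and its tropical version \cite{Bab}.

View $\alpha\in\bigwedge^dM_\RR$ as a holomorphic $d$-form through $a\mapsto d\chi^a/\chi^a$. For a positive invariant current $S$ of bidimension $(d,d)$, define the positive measure
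\[
S[\alpha]=\val_*\bigl(S\wedge i^{d^2}(4\pi)^{-d}\alpha\wedge\ov\alpha\bigr).
\]
Let $\delta$ be a homomorphism of tori. For irreducible $V$, the cycle $\delta_*V$ is the closure of the image counted with the degree of the map, and is zero if the dimension drops. Then
\begin{equation}\label{eq:push}
\delta_*\bigl(\cR_v(V)[\delta^*\alpha]\bigr)=\cR_v(\delta_*V)[\alpha].
\end{equation}
At archimedean places this is the change of variables formula on $V(\CC)$. At finite places we have $\cR_v(V)[\beta]=\sum_\tau m_\tau\langle\beta,\xi_\tau\rangle^2\lambda_\tau$, where $\xi_\tau$ generates $\bigwedge^dN_\tau$ and $\lambda_\tau$ is the Lebesgue measure on $\tau$ normalised by $N_\tau$. The map $\delta$ multiplies $\xi_\tau$ by a lattice index and divides $\lambda_\tau$ by the same index. So \eqref{eq:push} is the Sturmfels--Tevelev formula, which says that tropicalisation commutes with push-forward \cite[Theorem 13.17]{Gub}.

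\begin{lemma}\label{lem:slice}
Let $W\subset\TT$ be an effective cycle of codimension $p$. Let $\iota:\RR^p\to N_\RR$ be affine with linear part $\iota_0$, and let $A$ be the density of $\iota^*\cR_v(W)^\eps$.
\begin{enumerate}
\item We have $\int_{\RR^p}A\le c_n\|\bigwedge^p\iota_0\|\deg W$, where the degree is taken in $\PP^n$.
\item Suppose that $\iota(u,s)=\iota'(u)+s\xi$, where $\xi\in N_\RR$ and $\iota'$ comes from a closed embedding $\Gm^{p-1}\to\TT$ with quotient map $\delta$. If $\delta^*\delta_*W=\cdiv F$, then for all $s$
\[
\int_{\RR^{p-1}}A(u,s)\,du=-\frac{d^2}{ds^2}\,\rho_{F,v}^\eps(s\xi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be the contraction of the volume form of $N$ with $\bigwedge^p\iota_0$. In coordinates adapted to the image of $\iota_0$ one sees that $A$ is the density of $\cR_v(W)^\eps[\alpha]$ composed with $\iota$. By Tonelli's theorem, the integral of a smoothed positive measure along any fibre of a linear projection is the value of the correspondingly smoothed push-forward.

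For (1), suppose first that $\iota_0$ comes from a subtorus $\TT'$ with quotient map $\delta$. Then $\pm\alpha$ is the pull-back of the volume form of the quotient. By \eqref{eq:push}, $\int A$ is the degree of $W\to\TT/\TT'$. By B\'ezout's inequality this is at most $\deg W\deg\TT'\le c_n\|\bigwedge^p\iota_0\|\deg W$. Composing $\iota$ with $g\in\mathrm{GL}_p(\QQ)$ multiplies both sides by $|\det g|$. So (1) holds for all injective rational $\iota_0$, and then for all $\iota_0$ by Fatou's lemma.

For (2), we have $\alpha=\pm\delta^*\alpha'$, where $\alpha'$ is the contraction of the volume form of the quotient with $\delta(\xi)$. Write $\delta_*W=\cdiv F'$. By \eqref{eq:push} and \eqref{eq:PL}, the push-forward of $\cR_v(W)[\alpha]$ is the second derivative of $-\rho_{F',v}$ in the direction $\delta(\xi)$. Finally, $\rho_{F,v}-\rho_{F',v}\circ\delta$ is affine.
\end{proof}

\section{Products of Ronkin currents}\label{sec:product}

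\subsection{Heights as Mahler measures}\label{sec:res}

Let $\ov D_0,\dots,\ov D_d$ be Ronkin divisors on $T$, given by $p_j$ and $\varphi_j:\TT\to\UU_j$. Put $\UU=\prod_j\UU_j$. Then
\[
g_j(x,z)=p_j(\varphi_j(x)z_j)
\]
is a section of $\cO(D_j)$ on $T\times\UU$. Its coefficients as a Laurent polynomial in $z_j$ generate $\cO(D_j)$. Thus $g_j(x,\cdot)\ne0$ for every $x\in T$. By the definition of the metric, and by continuity at the boundary, $\log\|g_j(x,\cdot)\|_v$ has mean zero over the compact torus.

Let $Z$ be an effective $d$-cycle of $T$. Since the $g_j$ involve disjoint sets of variables $z_j$, their divisors meet $Z\times\UU$ properly. Let $\Res_Z$ be an equation of the push-forward of this intersection to $\UU$. It is obtained from the multihomogeneous Chow form of $Z$ by a monomial substitution. In particular, in a flat family over an integral base, the resultants of the fibres are locally the specialisations of one Laurent polynomial with regular coefficients; see \cite[Section 1]{Zha} or \cite[Section 3.3]{DHS}.

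\begin{lemma}\label{lem:res}
We have $\adeg(\ov D_0,\dots,\ov D_d\mid Z)=\mm(\Res_Z)$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is integral. The left hand side is $-\sum_vn_v\log\|e\|_v$, where $e$ is a basis of the Deligne pairing of the $\cO(D_j)|_Z$; see \cite[Section 1]{Zha}. The divisor of the section $\langle g_0,\dots,g_d\rangle$ on $\UU$ is the push-forward above. So we may normalise $\Res_Z$ by $\langle g_0,\dots,g_d\rangle=\Res_Z\cdot e$. It suffices to show that $\log\|\langle g_0,\dots,g_d\rangle\|_v$ has mean zero for every $v$.

Let $v$ be finite. The metrics come from a model of $Z$ on which the coefficients of each $g_j$ generate a model of $\cO(D_j)$. For generic $z$ over the residue field, the $g_j$ have no common zero on the special fibre. Hence their pairing has norm one at the Gauss point.

Let $v$ be archimedean. For almost all $z$ in the compact torus, the induction formula for continuous semipositive metrics \cite{CT} gives
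\[
\log\|\langle g_0,\dots,g_d\rangle\|_v=\sum_{j=0}^d\int_{Z\cdot\cdiv g_0\cdots\cdiv g_{j-1}}\log\|g_j\|_v\ c_1(\ov D_{j+1})\cdots c_1(\ov D_d).
\]
The measure in the $j$-th term has fixed mass and does not depend on $z_j$, and the integrand is bounded above. Integrating over $z_j$ first gives zero.
\end{proof}

\subsection{Displacement}

Fix irreducible subvarieties $V_1,\dots,V_m$, with $m\ge1$ and $k\ge0$, and fix $\ov D_0,\dots,\ov D_k$ and $w$ as in the introduction. We write $V=(V_i)_i$, $tV=(t_iV_i)_i$ and $h_{\ov D}(Z)=\adeg(\ov D_0,\dots,\ov D_k\mid Z)$. The incidence variety
\[
\cV=\{(x,t)\in\TT\times\TT^m:\ t_i^{-1}x\in V_i\text{ for all }i\}\cong\TT\times V_1\times\dots\times V_m
\]
is integral of dimension $nm+k$. General translates of the $V_i$ meet if and only if $\cV$ dominates $\TT^m$. Over a dense open subset of $\TT^m$, the closure of $\cV$ in $T\times\TT^m$ is flat, and the cycle of its fibre at $t$ is the closure $Z_t$ of the intersection cycle of the $t_iV_i$.

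Using the Hilbert scheme, extend this to a flat family over a projective variety $B$ birational to $\TT^m$. The monomial valuation $t^a\mapsto\langle a,w\rangle$ of $\Qbar(t)$ has residue field $\Qbar$, so its centre on $B$ is a closed point. We define $Z_w$ to be the cycle of the fibre at this point. It does not depend on $B$. The valuation is invariant under translations, so $Z_w$ does not change when $V$ is replaced by $tV$. Taking $t$ diagonal shows that $Z_w$ is $\TT$-invariant.

On $\TT(\CC)\times\CC^\times$ put $u=\val x$ and $s=-\log|\lambda|$. Then $\pi_i$ is the complexification of $(u,s)\mapsto u-sw_i$. For smooth convex functions $\phi_0,\dots,\phi_k$ on $N_\RR$, put
\[
I_v^\eps(\phi_0,\dots,\phi_k)=\int_{\TT(\CC)\times\CC^\times}\max(s,0)\bigwedge_{j=0}^kdd^c\phi_j\wedge\bigwedge_{i=1}^m\pi_i^*\cR_v(V_i)^\eps\ \in[0,\infty].
\]
At an archimedean place, conjugating the embedding of $K$ conjugates the coefficients of all the forms. Since the integrand has real density, this does not change $I_v^\eps$.

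\begin{definition}
The integral in \eqref{eq:Lambda} is $I_v=\lim_{\eps\to0}I_v^\eps(-\psi_{0,v}^\eps,\dots,-\psi_{k,v}^\eps)$. Thus $\Lambda(V)=h_{\ov D}(Z_w)+\sum_vn_vI_v$.
\end{definition}

The existence of the limit is proved in Proposition~\ref{prop:Lambda}. It rests on the following estimate.

\begin{lemma}\label{lem:lip}
Let $L\ge1$. There is a constant $C$, depending only on $n$, $L$, $w$ and the degrees of the $V_i$, such that
\[
I_v^\eps(\phi_0,\dots,\phi_k)\le I_v^\eps(\phi'_0,\dots,\phi'_k)+C\sum_j\sup|\phi_j-\phi'_j|
\]
for all smooth convex $L$-Lipschitz functions $\phi_j,\phi_j'$.
\end{lemma}

\begin{proof}
The form $S=\bigwedge_i\pi_i^*\cR_v(V_i)^\eps$ is closed and strongly positive of bidegree $(n-k,n-k)$. It is a pull-back of $\cR_v(V_1\times\dots\times V_m)^\eps$. Its trace is the sum of the densities of its restrictions to the affine coordinate planes of dimension $n-k$. Integrating first along these planes, Lemma~\ref{lem:slice}(1) shows that the mass of $S$ over the ball $B_r\subset N_\RR\times\RR$ is at most $C_1r^{k+1}$.

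Let $\Theta$ be a closed positive invariant form and $\phi$ a convex $L$-Lipschitz function of $(u,s)$, normalised by $\phi(0)=0$. Integrate by parts against a cut-off function at scale $r$, whose second derivatives are $O(r^{-2})$. This bounds the mass of $dd^c\phi\wedge\Theta$ over $B_r$ by $O(L/r)$ times the mass of $\Theta$ over $B_{2r}$. We apply this $k+1$ times and let $r\to\infty$. With $S'=S\wedge\bigwedge_{j\ge1}dd^c\phi_j$ we obtain
\begin{equation}\label{eq:CLN}
\int dd^c\phi\wedge S'\le C_2
\end{equation}
for every such $\phi$.

It suffices to change one function at a time, say $\phi_0$. Put $\kappa_r=\max(-s,\|(u,s)\|-r)$ and $\eta_r=\max(\kappa_r,0)-\kappa_r$. The function $\eta_r$ has compact support and increases to $\max(s,0)$ as $r\to\infty$. It is a difference of two convex $1$-Lipschitz functions, so \eqref{eq:CLN} gives
\[
\Bigl|\int\eta_r\,dd^c(\phi_0-\phi_0')\wedge S'\Bigr|=\Bigl|\int(\phi_0-\phi_0')\,dd^c\eta_r\wedge S'\Bigr|\le2C_2\sup|\phi_0-\phi_0'|.
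\]
We conclude by monotone convergence.
\end{proof}

\subsection{The resultant of the family}

Suppose now that $\ov D_0,\dots,\ov D_k$ are Ronkin divisors, with the notation of Section~\ref{sec:res}. Let $R(t,z)$ be an equation of the push-forward to $\TT^m\times\UU$ of the cycle
\[
\mathcal I=(\cV\times\UU)\cdot\cdiv g_0\cdots\cdiv g_k\ \cong\ \cV\times\cdiv p_0\times\dots\times\cdiv p_k.
\]
The same intersection taken in $T\times\TT^m\times\UU$ has no further components, since $g_j(x,\cdot)\neq0$ for all $x\in T$. Hence $R(t,\cdot)$ is a resultant of $Z_t$ for general $t$,and Lemma~\ref{lem:res} gives
\begin{equation}\label{eq:fibre}
h_{\ov D}(Z_t)=\mm(R(t,\cdot))\qquad\text{for general }t.
\end{equation}
Write $R=\sum_at^aR_a(z)$, and let $a$ be the unique exponent with $R_a\ne0$ that minimises $\langle a,w\rangle$. Then $R_a$ is the reduction of $t^{-a}R$ for the monomial valuation. It is therefore a resultant of $Z_w$, and $h_{\ov D}(Z_w)=\mm(R_a)$.

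\begin{proposition}\label{prop:local}
For Ronkin divisors we have $I_v=\mm_v(R)-\mm_v(R_a)$. Consequently $\Lambda(tV)=\mm(t^*R)$ for every $t\in\TT^m(\Qbar)$.
\end{proposition}

\begin{proof}
The cycle $W=\prod_iV_i\times\prod_j\cdiv p_j$ has codimension $n+1$ in $\TT^m\times\UU$. Embed $\TT$ in this torus by $x\mapsto(x,\dots,x,\varphi_0(x),\dots,\varphi_k(x))$, and let $\delta$ be the quotient map. Then $\delta^*\delta_*W$ is the push-forward of the cycle
\[
\{(x,t,z):\ xt_i\in V_i,\ p_j(\varphi_j(x)z_j)=0\},
\]
so it has equation $R(t^{-1},z)$. Apply Lemma~\ref{lem:slice}(2) with $\xi=(-w,0)$. By \eqref{eq:PL},
\[
\iota^*\cR_v(W)^\eps=\bigwedge_i\pi_i^*\cR_v(V_i)^\eps\wedge\bigwedge_jdd^c\phi_j,\qquad \phi_j=-\rho_{p_j,v}^\eps\circ\varphi_j .
\]
It follows that
\[
I_v^\eps(\phi_0,\dots,\phi_k)=\int_0^\infty s\,G''(s)\,ds,\qquad G(s)=-\rho_{R,v}^\eps(sw,0)+s\langle a,w\rangle .
\]
By continuity of the Mahler measure, $\rho_{R,v}(sw+y,y')-\langle a,sw+y\rangle$ tends to $\rho_{R_a,v}(y')$ as $s\to\infty$, uniformly for bounded $(y,y')$. Since the smoothing kernel is even, $G(s)$ tends to $-\rho^\eps_{R_a,v}(0)$. A convex function with a finite limit satisfies $sG'(s)\to0$. Integration by parts therefore gives
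\[
I_v^\eps(\phi_0,\dots,\phi_k)=-\rho^\eps_{R,v}(0)+\rho_{R_a,v}^\eps(0).
\]
As $\eps\to0$ this tends to $\mm_v(R)-\mm_v(R_a)$. Since $\sup|\phi_j+\psi_{j,v}^\eps|=O(\eps)$, Lemma~\ref{lem:lip} gives the first assertion. Summing over $v$ gives $\Lambda(V)=\mm(R)$. Replacing $V$ by $tV$ replaces $R$ by $t^*R$.
\end{proof}

We return to arbitrary semipositive toric divisors.

\begin{proposition}\label{prop:Lambda}
The limits $I_v$ exist, are finite, and vanish for almost all $v$. The number $\Lambda(V)$ does not depend on $w$ or on the smoothing kernel. It has the following properties.
\begin{enumerate}
\item $\Lambda(tV)$ is Lipschitz in the metrics, uniformly in $t$.
\item If $h(t_\ell)\to0$, then $\Lambda(t_\ell V)\to\Lambda(V)$.
\item If general translates of the $V_i$ do not meet, then $\Lambda(V)=E(V)$.
\item If $V_i=\cdiv f_i$ for all $i$, then $\Lambda(V)$ is the right hand side of \eqref{eq:gualdi}.
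\end{enumerate}
\end{proposition}

\begin{proof}
Adding a constant $c$ to the archimedean roof functions of $\ov D_0$ leaves the integrals $I_v^\eps$ unchanged. It adds $c\deg_{D_1,\dots,D_k}Z_w$ to $h_{\ov D}(Z_w)$. It adds the same amount to $h_{\ov D}(Z_t)$ for general $t$ and, by Bernstein's theorem, to the right hand side of \eqref{eq:gualdi}. So we may assume that Lemma~\ref{lem:approx} applies to every $\ov D_j$.

By Lemma~\ref{lem:lip}, approximating the metrics approximates $I_v^\eps$ uniformly in $\eps$. Hence $I_v$ exists and is finite, by Proposition~\ref{prop:local}. Any one approximation is exact at almost all places, so almost all $I_v$ vanish. The constant in Lemma~\ref{lem:lip} is independent of $v$ and of translations, which proves (1). It now suffices to check the other assertions for Ronkin divisors. For these, independence of the choices and (2) follow from Proposition~\ref{prop:local} and \eqref{eq:mlip}.

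In (3), the divisor of $R$ is supported on $H\times\UU$. It is zero if $\codim H\ge2$. If $H$ is a hypersurface, its multiplicity is the degree of $Y\cdot\cdiv g_0\cdots\cdiv g_k$ for general $z$, which is $\deg_{D_0,\dots,D_k}Y$. In both cases $\mm(R)=E(V)$.

For (4), refine the fan so that the Ronkin divisors of the pairs $(f_i,\mathrm{id})$ are defined on $T$. The resultant of $T$ for these divisors and the $\ov D_j$ is $R(t^{-1},z)$. Now apply Lemma~\ref{lem:res} and \eqref{eq:BPS}.
\end{proof}

\begin{remark}
The whole of $\Lambda(V)$, including its first term, depends on the $V_i$ only through their Ronkin currents. Indeed, by \eqref{eq:push} these determine the second derivatives of every $\rho_{R,v}$. Integrating as above in a generic direction recovers $\mm_v(R)-\log|c|_v$, where $c$ is a vertex coefficient of $R$. The product formula then recovers $\mm(R)$.
\end{remark}

\section{Specialisation of Mahler measures}\label{sec:spec}

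By \eqref{eq:fibre} and Proposition~\ref{prop:local}, we have to compare $\mm(R(t,\cdot))$ with $\mm(t^*R)$. We call a Laurent polynomial $R(t,z)$ \emph{primitive} if its coefficients as a Laurent polynomial in $z$ have no common factor in $\Qbar[t^{\pm1}]$.

\begin{theorem}\label{thm:spec}
Let $R(t,z)$ be primitive, and let $(t_\ell)$ be a generic sequence in $\Gm^q(\Qbar)$ near a group of finite rank. Then
\[
\mm(R(t_\ell,\cdot))=\mm(t_\ell^*R)+o(1+h(t_\ell)).
\]
\end{theorem}

Put $H_\ell=1+h(t_\ell)$. Consider finitely supported families $y=(y_v)$ in $\RR^q$, indexed by the places of a number field, with $\sum_vn_vy_v=0$. We identify such a family with its pull-backs to larger fields and give it the norm $\sum_vn_v\|y_v\|_1$. Put $y_\ell=(\val_vt_\ell)_v$. The image of $\Gamma$ spans a finite dimensional space of families over a single number field. So, after passing to a subsequence, there is a family $y$ such that one of the following holds:
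\begin{enumerate}
\item[(a)] $y_\ell\to y$;
\item[(b)] $H_\ell\to\infty$ and $y_\ell/H_\ell\to y$.
\end{enumerate}
It is enough to prove the statements of this section in these two cases.

\subsection{Coprime pairs}

In case (b) we use the absolute parametric Subspace Theorem of Evertse and Schlickewei \cite{ES}. The following is the qualitative form of \cite[Theorem 2.1]{EF}, with the weights left unnormalised.

\begin{theorem}\label{thm:subspace}
Let $U$ be a $K$-vector space of dimension $e\ge2$. For each place $v$ of $K$, let $L_{1,v},\dots,L_{e,v}$ be a basis of $U^\vee$ taken from a fixed finite set. Let $c_{i,v}$ be real numbers, almost all zero, and put $\mu=\frac1e\sum_{v,i}n_vc_{i,v}$. For every $\delta>0$ there are $H_0$ and finitely many proper subspaces of $U\otimes\Qbar$ whose union contains every $x$ satisfying
\[
\sum_vn_v\max_i\bigl(\log|L_{i,v}(x)|_v+Hc_{i,v}\bigr)\le(\mu-\delta)H
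\]
for some $H\ge H_0$.
\end{theorem}

\begin{proposition}\label{prop:pair}
Let $(t_\ell)$ be as in Theorem~\ref{thm:spec}, and let $A,B$ be non-zero coprime Laurent polynomials on $\Gm^q$. Then the Weil height satisfies
\[
h(A(t_\ell):B(t_\ell))\ge\mm(t_\ell^*A)-o(H_\ell).
\]
\end{proposition}

\begin{proof}
After multiplying both by a monomial, $A$ and $B$ are coprime polynomials. Let $d$ be the larger of their total degrees. Fix $l>d$ and put $b_l=\binom{l+q}q$. Let $U\subset\Qbar^{2b_l}$ be the span of the vectors
\[
\ev(t)=\bigl(A(t)t^a,\ B(t)t^a\bigr)_{|a|\le l}.
\]
The dual of $\Qbar^{2b_l}$ is the space of pairs of polynomials of degree at most $l$. By coprimality,
\[
U^\perp=\{(BQ,-AQ):\ \deg Q\le l-d\}.
\]
So $U$ has dimension $e=2b_l-b_{l-d}$. Since $(t_\ell)$ is generic, each proper subspace of $U$ contains $\ev(t_\ell)$ for only finitely many $\ell$.

For a family $y$, multiply the absolute values of the two coordinates with index $a$ by $\exp\langle a,y_v\rangle$. Then take the maximum norm at finite places and the Euclidean norm at archimedean places. This defines a twisted height $h_y$ of vectors and, through exterior powers, of subspaces. It is Lipschitz in $y$, uniformly in the vector or subspace. By construction,
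\begin{equation}\label{eq:ev}
h_{y_\ell}(\ev t_\ell)\le h(A(t_\ell):B(t_\ell))+\tfrac12\log(2b_l).
\end{equation}

We first prove that
\begin{equation}\label{eq:U}
h_{y_\ell}(U)\ge b_{l-d}\,\mm(t_\ell^*A).
\end{equation}
Since $\sum_vn_vy_{\ell,v}=0$, the height of $U$ equals that of $U^\perp$ for the dual norms. These are the Gauss norms and $L^2$-norms on $\val_v^{-1}(y_{\ell,v})$. For the same reason, the space of all polynomials $Q$ of degree at most $l-d$ has height zero. It is therefore enough to show that the top exterior power of $Q\mapsto(BQ,-AQ)$ has $v$-adic norm at least $\exp(b_{l-d}\mm_v(t_\ell^*A))$.

At finite places this follows from the multiplicativity of the Gauss norm. At archimedean places, choose an orthonormal basis $(Q_i)$ diagonalising the form $\int|Q|^2(|A|^2+|B|^2)$. We have $\sum_i|Q_i|^2=b_{l-d}$ on $\val_v^{-1}(y_{\ell,v})$, because this holds for the normalised monomials. Jensen's inequality gives
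\[
\sum_i\log\int|Q_i|^2(|A|^2+|B|^2)\ge\sum_i\int|Q_i|^2\log|A|^2=2b_{l-d}\,\mm_v(t_\ell^*A),
\]
which proves \eqref{eq:U}.

Next we prove that
\begin{equation}\label{eq:min}
h_{y_\ell}(\ev t_\ell)\ge\tfrac1e\,h_{y_\ell}(U)-o(H_\ell).
\end{equation}
In case (a), Hadamard's inequality shows that the vectors $x\in U$ with $h_y(x)<h_y(U)/e$ contain no basis. They therefore lie in a proper subspace, and \eqref{eq:min} follows from $y_\ell\to y$.

In case (b), choose for each $v$ a set of $e$ coordinates $L_{i,v}$ forming a basis of $U^\vee$, for which the sum of the weights $c_{i,v}=\langle a,y_v\rangle$ is maximal. The Pl\"ucker coordinates of $U$ show that $h_{Hy}(U)=e\mu H+O(1)$. The left hand side in Theorem~\ref{thm:subspace} is at most $h_{Hy}(x)$. Hence, for each $\delta>0$, we have $h_{H_\ell y}(\ev t_\ell)>(\mu-\delta)H_\ell$ for large $\ell$. Since $\|y_\ell-H_\ell y\|=o(H_\ell)$, this proves \eqref{eq:min}.

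Combining \eqref{eq:ev}, \eqref{eq:U} and \eqref{eq:min}, we get
\[
h(A(t_\ell):B(t_\ell))\ge\frac{b_{l-d}}{2b_l-b_{l-d}}\,\mm(t_\ell^*A)-\tfrac12\log(2b_l)-o(H_\ell).
\]
Apply this to $(A^r,B^r)$ with $l=r^2$, and divide by $r$. The fraction becomes $1-O(1/r)$ and the logarithmic term becomes $O(\log r/r)$. Since $\mm(t_\ell^*A)=O(H_\ell)$ and $r$ is arbitrary, the proposition follows.
\end{proof}

\subsection{The two inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
We begin with the lower bound. Since $R$ is primitive, $A=R(t,z)$ and $B=R(t,z')$ are coprime. Choose torsion points $z_\ell,z'_\ell$ such that $(t_\ell,z_\ell,z'_\ell)$ is generic. For this, enumerate the non-zero Laurent polynomials, and at step $\ell$ avoid the zeros of those among the first $\ell$ which do not vanish identically at $t=t_\ell$. The new sequence is still near a group of finite rank. Proposition~\ref{prop:pair} and \eqref{eq:mahler} give
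\[
\mm(t_\ell^*R)-o(H_\ell)\le h(R(t_\ell,z_\ell):R(t_\ell,z'_\ell))\le\mm(R(t_\ell,\cdot))+d_z\log2,
\]
where $d_z$ is the sum of the partial degrees of $R$ in the $\nu$ variables $z$.

Apply this to the Laurent polynomial $R_r$ defined by $R_r(t,z^r)=\prod_{\omega\in\mu_r^\nu}R(t,\omega z)$, which is primitive by Gauss's lemma. Both Mahler measures are multiplied by $r^\nu$, while $d_z$ is multiplied by $r^{\nu-1}$. So we may replace $d_z$ by $d_z/r$ for any $r$, and the lower bound follows.

For the upper bound, enlarge $K$ so that $R$ and $y$ are defined over it, and put
\[
\Phi_v(t)=\mm_v(R(t,\cdot))-\mm_v(t^*R).
\]
The difference we must bound is the sum over $v$, with weights $n_v$, of the means of $\Phi_v$ over the Galois orbit of $t_\ell$. At finite places $\Phi_v\le0$. At archimedean places $\Phi_v$ is bounded above, by \eqref{eq:mahler}. This settles case (b).

In case (a), shift the canonical metric of $\cO(1,\dots,1)$ on $(\PP^1)^q$ by $y_v$ at each place. For the resulting semipositive metric the variety has height zero, and $t_\ell$ has height $\frac12\|y_\ell-y\|\to0$. By Yuan's theorem \cite[Theorem 3.1]{Yua}, the Galois orbits of a generic sequence with this property equidistribute to the normalised curvature measure. At an archimedean place this is the Haar measure on $\val_v^{-1}(y_v)$, for which $\Phi_v$ has mean zero. As $\Phi_v$ is upper semicontinuous and bounded above, the upper limit of its means over the orbits is at most zero.
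\end{proof}

\section{Limit heights}\label{sec:limit}

\begin{theorem}\label{thm:main}
Suppose that general translates of the irreducible subvarieties $V_1,\dots,V_m$ meet. Let $(t_\ell)$ be a sequence in $\TT^m(\Qbar)$ near a group of finite rank, with generic image in $\TT^m/\TT$. Then the intersections are proper for large $\ell$, and
\[
h_{\ov D}(Z_{t_\ell})=\Lambda(t_\ell V)+o(1+h(t_\ell)).
\]
If the sequence is small, then $h_{\ov D}(Z_{t_\ell})\to\Lambda(V)$.
\end{theorem}

\begin{proof}
Multiplying $t_\ell$ by a diagonal torsion point changes neither side. A non-zero Laurent polynomial vanishes identically on the coset of $t_\ell$ for only finitely many $\ell$. So we may choose these torsion points, as in the previous proof, to make $(t_\ell)$ generic in $\TT^m$.

As in the proof of Proposition~\ref{prop:Lambda}, we may add constants to the archimedean roof functions. Both sides are Lipschitz in the metrics, uniformly in $\ell$. By Lemma~\ref{lem:approx} we may therefore assume that the $\ov D_j$ are Ronkin divisors.

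Since $\cV$ dominates $\TT^m$, so does every component of $\mathcal I$, and hence every component of $\cdiv R$. Thus $R$ is primitive. By \eqref{eq:fibre}, Theorem~\ref{thm:spec} and Proposition~\ref{prop:local},
\[
h_{\ov D}(Z_{t_\ell})=\mm(R(t_\ell,\cdot))=\mm(t_\ell^*R)+o(H_\ell)=\Lambda(t_\ell V)+o(H_\ell).
\]
The last assertion follows from Proposition~\ref{prop:Lambda}(2).
\end{proof}

For $m=1$, the constant sequence gives the exact formula $h_{\ov D}(V_1)=\Lambda(V_1)$.

\begin{theorem}\label{thm:hyp}
Let $V_1,\dots,V_m$ be effective pure-dimensional cycles with $k\ge0$, and extend $\Lambda$ multilinearly. For every small sequence $(\zeta_\ell)$ with generic image in $\TT^m/\TT$,
\[
\lim_{\ell\to\infty}h_{\ov D}(Z_{\zeta_\ell})=\Lambda(V)-E(V).
\]
If $V_i=\cdiv f_i$, then $\Lambda(V)$ is the right hand side of \eqref{eq:gualdi}. Thus \eqref{eq:gualdi} fails exactly when, for some choice of one irreducible factor of each $f_i$, the variety $H$ is a hypersurface which is not a torsion coset and $\deg_{D_0,\dots,D_k}Y>0$.
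\end{theorem}

\begin{proof}
All terms are additive in each cycle. For the mixed integrals this follows from \eqref{eq:BPS}, since $\rho_{fg,v}=\rho_{f,v}+\rho_{g,v}$ and monomials give principal divisors. So we may assume that the $V_i$ are irreducible. If their general translates meet, then $E=0$ and Theorem~\ref{thm:main} applies. Otherwise the intersections are eventually empty, and $\Lambda=E$ by Proposition~\ref{prop:Lambda}(3). The remaining assertions follow from Proposition~\ref{prop:Lambda}(4), since all terms of $E$ are non-negative.
\end{proof}

\begin{remark}
Allowing arbitrary subvarieties also gives access to heights which are not toric. Let $\beta_j:\TT\dashrightarrow\PP^{q_j}$, for $0\le j\le k$, be rational maps with no zero coordinate. Work in the torus $\TT\times\prod_j\Gm^{q_j}$, replace each $V_i$ by its inverse image, and add the closure of the graph of $(\beta_j)_j$ as a further subvariety which is not translated. A generic sequence in $\TT^m$, completed by suitable torsion coordinates, is generic modulo the new diagonal. Theorem~\ref{thm:main} then computes the Weil height of the intersection with respect to the $\beta_j$.
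\end{remark}

\begin{example}\label{ex:gcd}
Consider the lines $1+x+y=0$ and $1+ax+by=0$ with the Weil height on $\PP^2$. They meet at $(b-a:1-b:a-1)$. The Weil metric is at finite distance from the Ronkin metric of $z_0+z_1x+z_2y$, whose resultant is a $3\times3$ determinant. So Propositions~\ref{prop:local} and~\ref{prop:Lambda}(1) give $\Lambda=h(1:a:b)+O(1)$. For integers $1<a<b$, the height of the intersection is therefore
\[
\Lambda-\log\gcd(a-1,b-1)+O(1).
\]
For $(a,b)=(2^\ell,3^\ell)$, Theorem~\ref{thm:main} becomes the bound $\log\gcd(2^\ell-1,3^\ell-1)=o(\ell)$ of \cite{BCZ}. This gcd is unbounded by Fermat's little theorem, so the error term is not $O(1)$. The sequence $(a,b)=(1+2^\ell,1+\ell2^\ell)$ is generic and has gcd $2^\ell$, so the theorem fails without the hypothesis of finite rank.
\end{example}

We turn to the surfaces of Theorem~\ref{thm:C}. Let $\omega$ be a primitive cube root of unity. Let $C\subset\Gm^3$ be the line parametrised by $(z-1,z-\omega,z-\omega^2)$, and let $C'$ be its Galois conjugate. Put
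\[
V=C\times\Gm,\qquad V'=C'\times\Gm,\qquad W=\{(\lambda c,\lambda):\ c\in C,\ \lambda\in\Gm\}.
\]

\begin{theorem}\label{thm:conj}
The surfaces $V$ and $V'$ have the same height for all semipositive toric adelic divisors, over any number field. Let $\ov D_0$ define the Weil height of the last coordinate, and let $(\zeta_\ell)$ be a generic small sequence in $\Gm^4$. Then
\[
h_{\ov D_0}(V\cap\zeta_\ell W)\to\frac{3\sqrt3}{2\pi}L(\chi_{-3},2),\qquad
h_{\ov D_0}(V'\cap\zeta_\ell W)\to\frac{3\sqrt3}{4\pi}L(\chi_{-3},2).
\]
\end{theorem}

\begin{proof}
We compare the heights of $V$ and $V'$ by the exact formula for $m=1$. The cycles $Z_w$ agree, since they are Galois conjugate sums of orbit closures. The Pl\"ucker coordinates of $C$ and $C'$ differ by roots of unity, so the tropicalisations agree at all finite places. At an archimedean place, complex conjugation exchanges $V$ and $V'$ and fixes the functions $\psi_{j,v}\circ\val$, so the integrals $I_v$ agree. This proves the first assertion.

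Let $t=(x_0,x_1,x_2,\tau)$. A point of $V\cap tW$ has last coordinate $\tau\lambda$, where
\[
\lambda x_r(z'-\omega^r)=z-\omega^r\qquad(r\in\mathbb Z/3).
\]
For $V'$ the right hand side is $z-\omega^{-r}$. Eliminating $z$ and $z'$ from these linear equations gives $\lambda P(x)+Q(x)=0$ and $\lambda P(x)+Q'(x)=0$ respectively, where
\begin{equation}\label{eq:PQ}
P=\sum_r\omega^rx_{r+1}x_{r+2},\qquad Q=\sum_r\omega^rx_r,\qquad Q'=-\sum_r\omega^{-r}x_r.
\end{equation}
The quadric $P$ is irreducible, so it is coprime to $Q$ and $Q'$. The quotient maps from $C\times C$ and $C'\times C$ to $\Gm^3$ are generically injective, so they are birational onto the irreducible surfaces $P+Q=0$ and $P+Q'=0$. Thus for general $t$ each intersection is one reduced point. The heights of these points are $h(P(x):Q(x))$ and $h(P(x):Q'(x))$, up to $h(\tau)$.

By Jensen's formula and Theorem~\ref{thm:spec}, the limits are $\mm(\lambda P+Q)$ and $\mm(\lambda P+Q')$. They are evaluated in Proposition~\ref{prop:values}.
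\end{proof}

If limit heights for $m=1,2$ were intersection numbers of combinations of products of toric divisors attached to the subvarieties, the limit for $(V,W)$ would be a linear combination of toric heights of $V$. The limit for $(V',W)$ would be the same combination for $V'$. Theorem~\ref{thm:conj} rules this out.

\appendix

\section{Two Mahler measures}\label{app}

\begin{proposition}\label{prop:values}
For the polynomials \eqref{eq:PQ} we have
\[
\mm(\lambda P+Q)=2\mm(\lambda P+Q')=\frac{3\sqrt3}{2\pi}L(\chi_{-3},2).
\]
\end{proposition}

\begin{proof}
The coefficients are roots of unity, so only the complex place contributes. On the compact torus we have $|P|=|Q'|$. By Jensen's formula, $\mm(\lambda P+Q')=\mm(x_0+x_1+x_2)$. This equals $\frac{3\sqrt3}{4\pi}L(\chi_{-3},2)$ by Smyth's formula \cite{Smy}.

By homogeneity, $\mm(\lambda P+Q)=\mm(P+Q)$. For $x_r=e^{i\vartheta_r}$, the relation $\sum_r\omega^r=0$ gives
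\[
\frac{P+Q}{\prod_r(x_r-1)}=\sum_r\frac{\omega^r}{x_r-1}=-\frac i2\sum_r\omega^rc_r,\qquad c_r=\cot\frac{\vartheta_r}2.
\]
The denominator has Mahler measure zero. The $c_r$ are independent standard Cauchy variables, and $\log|c_0|$ has mean zero. For real $a_r$, the variable $\sum a_rc_r$ has the law of $(\sum|a_r|)c_0$. Moreover, for $\xi\in\CC^\times$, the number $\log|\xi/2|$ is the mean over $\phi$ of $\log|\operatorname{Re}(e^{i\phi}\xi)|$. Hence
\[
\mm(P+Q)=\frac1{2\pi}\int_0^{2\pi}\log\sum_r\Bigl|\cos\Bigl(\phi+\frac{2\pi r}3\Bigr)\Bigr|\,d\phi=\frac6\pi\int_0^{\pi/6}\log(2\cos\phi)\,d\phi .
\]
For the second equality, note that the three cosines sum to zero, so the sum of their absolute values is twice the largest absolute value. The Fourier series of $\log(2\cos\phi)$ shows that the last integral is
\[
\sum_{r\ge1}\frac{\sin(2\pi r/3)}{2r^2}=\frac{\sqrt3}4L(\chi_{-3},2).\qedhere
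\]
\end{proof}

\end{document}
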